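\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nibf}{\noindent\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dbc}{{\rm dbc}}
\newcommand{\red}{HF_{\rm red}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\done}{\hfill$\Box$\smallskip}

\title[Pretzel Knots with Unknotting Number One]{Classification of Pretzel Knots
that a Single Strand Passage Can Untie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Type II topoisomerases untie circular DNA by changing one crossing at a time. A
knot can be untied by a single change exactly when a certain pair of tangle
equations has a solution.

We decide when these equations are solvable for three-strand pretzel knots,
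assuming nothing about the unknown tangle. Apart from four-plats, the only such
knots with unknotting number one are $P(3,-3,2)$ and its mirror image. This proves
a conjecture of Buck, Gibbons and Staron. The main step compares the module
structure of the Heegaard Floer homology of the double branch cover with that of a
half-integral Dehn surgery on an arbitrary knot.

\section{Introduction}

A circular DNA molecule can become knotted, and a cell must remove such knots in
order to copy and read its genome. It does so with type II topoisomerases, which
break one double helix, pass another through the gap, and repair the break. Each
such \emph{strand passage} changes one crossing. So the unknotting number of a knot
is a lower bound for the number of times the enzyme must act.

In the tangle model of Ernst and Sumners~\cite{ES}, an enzyme replaces one tangle by
another and leaves an outside tangle $O$ unchanged. Buck and Verjovsky
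Marcotte~\cite{BV} solved the resulting equations for integrases without any
hypothesis on $O$. They lifted the equations to Dehn fillings of the double branch
cover of $O$, and used a Floer-theoretic result on surgeries~\cite{KMOS} to restrict
the knot whose exterior this cover can be. Their products were four-plats, so their
fillings were lens spaces. We apply the same plan to a problem in which the filling
is a Seifert fiber space, and is usually not an L-space.

\subsection{Knots with unknotting number one}

Kanenobu and Murakami~\cite{KM} listed the four-plats with unknotting number one,
and Darcy and Sumners~\cite{DS} studied passages between any two four-plats.
Montesinos knots with four or more non-integral tangles never have unknotting number
one~\cite{Mot}. For three tangles, Torisu~\cite{Tor} proposed a list which is not
known to be complete. Correction terms were brought to the problem by Ozsv\'ath and
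Szab\'o~\cite{OSu} and Greene~\cite{Gr}, and led to McCoy's solution for alternating
knots~\cite{McC}. Issa and McCoy~\cite{IM} determined the small Seifert fiber spaces
that arise by positive non-integral surgery, unless the central weight of the
associated plumbing is $-1$, $1$ or $2$.

The simplest three-tangle knots are the pretzel knots $P(p_1,p_2,p_3)$.
Kobayashi~\cite{Kob} and Scharlemann and Thompson~\cite{ST} dealt with those whose
parameters are all odd. Buck, Gibbons and Staron~\cite{BGS} reduced the rest to four
families and settled two of them. They conjectured that $P(3,-3,2)$ is, up to
reflection, the only example that is not a four-plat. The two remaining families
are non-alternating, and lead to exactly the three central weights left open
in~\cite{IM}. We prove the conjecture:

\begin{THM}\label{main}
Let $K=P(p_1,p_2,p_3)$ be a pretzel knot with all $|p_i|\geq 2$. The equations
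\begin{tabbing}
Before:\ \= \kill
Before: \>$N(O+(+1))=K$\\
After:  \>$N(O+(-1))=$ unknot
\end{tabbing}
have a solution $O$, for $K$ or its mirror image, if and only if $K$ is $P(3,-3,2)$
or its mirror image. Equivalently, these are the only such knots with unknotting
number one.
\end{THM}

The new cases follow from a statement about all knots in $S^3$.

\begin{THM}\label{surgery}
Let $k\geq 3$ be odd and $m\geq 1$. Suppose that either
\begin{enumerate}
\item[1.] $c=2$, or
\item[2.] $c=4$ and $8m>k(k+4)$.
\end{enumerate}
Then the double branch cover of $P(k+c,-k,2m)$, with either orientation, is not a
half-integral surgery on a knot in $S^3$.
\end{THM}

Theorem~\ref{surgery} combines Theorems~\ref{deflarge}, \ref{defsmall}
and~\ref{indef}, and Theorem~\ref{main} is deduced in Section~\ref{solns}. Note that
correction terms alone cannot prove Theorem~\ref{surgery}: for $c=2$ and large $m$
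they coincide with those of a half-integral surgery on the unknot.

Section~2 recalls pretzel knots, their covers, and the Floer homology we need.
Section~3 sets up the model and divides the open cases into two systems, which are
treated in Sections~4 and~5. Section~6 gives the solutions, and Section~7 lists some
questions.

\section{Tangles, Pretzel Knots and their Double Branch Covers}

A \emph{tangle} is a ball containing two properly embedded arcs. We write $(p/q)$ for
the rational tangle with fraction $p/q$, $A+B$ for the tangle sum, and $N(A)$ for the
numerator closure. The \emph{pretzel link} $P(p_1,p_2,p_3)$ is
$N((1/p_1)+(1/p_2)+(1/p_3))$. Permuting the $p_i$ does not change it, and negating
them reflects it. It is a knot when at most one $p_i$ is even, and it is a four-plat
if some $p_i=\pm1$.

\subsection{Double Branch Covers}

Let $\dbc(K)$ denote the double cover of $S^3$ branched over $K$. For
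$K=P(p_1,p_2,p_3)$ it is the Seifert fiber space over $S^2$ with invariants
$1/p_1,1/p_2,1/p_3$. We orient it as the boundary of the plumbing with a central
vertex of weight $0$ and three leaves of weights $p_1,p_2,p_3$.

Floer homology is taken over $\F=\Z/2$, and a \emph{class} means a
${\rm Spin}^c$ structure. In each class of a rational homology sphere, $HF^+$ is the
sum of an infinite \emph{tower}, whose lowest degree is the correction term $d$, and
a finite module $\red$. The latter is a sum of cyclic graded modules $\F[U]/U^\ell$,
which we call \emph{bars}. Such a bar has \emph{length} $\ell$, and its lowest degree
is its \emph{bottom}. The multiset of lengths and bottoms is an invariant. An element
is \emph{even} if its degree lies in $d+2\Z$. Reversing the orientation negates $d$
and dualizes $\red$. This preserves lengths, exchanges even and odd, and negates the
difference between the bottoms of two bars of equal length.

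\subsection{Half-integral surgeries}

Let $\kappa\subset S^3$ be a knot, let $n>0$ be odd, and let $Z=S^3_{n/2}(\kappa)$.
Let $A_s$ be the homology of the large surgery complex $A^+_s(\kappa)$ modulo its
tower. Let $V_s\geq0$ be the usual associated integers, so that
$V_s-V_{s+1}\in\{0,1\}$. For $i\in\Z$ put
\[
b(i)=\frac{(2i-n-1)^2}{8n}-\begin{cases}1/2& i\text{ even}\\ 0& i\text{ odd.}\end{cases}
\]
Then $b(i+1)-b(i)$ is $i/n$ for even $i$, and $i/n-1$ for odd $i$. The mapping cone
formula gives the following.

\begin{thm}[\cite{OSr}, \cite{NW}, \cite{Gai}]\label{cone}
The classes of $Z$ are labelled affinely by $i\in\Z/n$, with conjugation
$i\mapsto 1-i$, so that:
\begin{enumerate}
\item[($i$)] $d(Z,i)=b(i)-2V_{\lfloor i/2\rfloor}$ for $0\leq i\leq (n+1)/2$.
\item[($ii$)] There is an exact sequence of graded $\F[U]$-modules
\[
0\to\V\to\red(Z)\to\bigoplus_{i\in\Z}A_{\lfloor i/2\rfloor}[b(i)]\to0 .
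\]
The $i$th summand lies in class $i$ and has its degrees raised by $b(i)$. The
summands $i$ and $1-i$ are isomorphic as graded modules.
\item[($iii$)] $\V$ is even, and lifts to a submodule of $HF^+(Z)$. For each
$i\geq(n+1)/2$ it has a bar in class $i$ of length $V_{\lfloor i/2\rfloor}$ and
bottom $b(i)-2V_{\lfloor i/2\rfloor}$. Its other bars are the conjugates of those
with $i>(n+1)/2$.
\end{enumerate}
\end{thm}

We also use two standard facts~\cite{OSk,OSg}. For $s>0$,
\begin{equation}\label{zero}
\dim HF^+(S^3_0(\kappa),s)=V_s+\dim A_s .
\end{equation}
If $\kappa$ has genus $g>0$, then $V_s$ and $A_s$ vanish for $s\geq g$. Moreover
$\hfk(\kappa,g)$ is non-zero and, up to a shift of degrees, is an extension of
$A_{g-1}$ by an even bar of length $V_{g-1}$.

\begin{cor}\label{pairs}
Suppose $\V=0$. Then the bars of $\red(Z)$ can be grouped into pairs, each with an
\emph{index} $s\in\Z$, so that:
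\begin{enumerate}
\item[($i$)] The bars of a pair have equal length and lie in the classes $2s$ and
$2s+1$. Their bottoms differ by $2|s|/n$.
\item[($ii$)] The pairs of index $s$ and $-s$ have the same lengths and bottoms.
\item[($iii$)] If a pair of index $s$ has length $\ell\geq2$, then there are pairs of
index $s-1$ and $s+1$ with length at least $\ell-1$.
\end{enumerate}
Items ($i$) and ($ii$) hold for the bars of $\red(Z)/\V$ even if $\V\neq0$.
\end{cor}

\nibf{Proof:} Each bar of $A_s$ appears for $i=2s$ and for $i=2s+1$, which gives
($i$) and ($ii$). There is a projection $A^+_s\to A^+_{s+1}$, and multiplication by
$U$ defines a map $A^+_{s+1}\to A^+_s$. Both composites equal $U$. These maps preserve
towers, so they descend to $A_s$ and $A_{s+1}$. Hence $U^{\ell-1}A_s\neq0$ implies
$U^{\ell-2}A_{s\pm1}\neq0$. \done

The same maps are used in~\cite{Gai} to bound torsion orders by the genus.

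\subsection{Plumbings}

Let $\Gamma$ be a negative definite plumbing tree in which at most one vertex has
valence greater than the absolute value of its weight. We negate the intersection
form, so that the lattice is positive definite. A characteristic covector $\xi$ has
\emph{level} $(\xi^2-{\rm rank})/4$. Join $\xi$ to $\xi\pm2v$ for each vertex $v$.
The components of the resulting graph are the classes of $\partial\Gamma$.

\begin{thm}[Ozsv\'ath and Szab\'o~\cite{OSp}, N\'emethi~\cite{Nem}]\label{lattice}
In each class, $HF^+(-\partial\Gamma)$ is even and $d$ is the minimum level. For
$t\in d+2\Z$, its part of degree $t$ is $H^0(S_t;\F)$, where $S_t$ is the subgraph
spanned by the covectors of level at most $t$. The action of $U$ is restriction.
\end{thm}

Following~\cite{Nem}, we reduce to a line by two remarks. First, the moves along a
linear subgraph of $\Gamma$ divide the covectors into \emph{slices}. On a slice the
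level agrees, up to a constant, with the level for that subgraph. The subgraph bounds
a lens space or $S^3$, so $S_t$ meets each slice in a connected or empty set.

Second, suppose a class is a union of sets $X_j$, $j\in\Z$, each meeting every $S_t$
in a connected or empty set, and only consecutive sets are joined. Let $a_j$ be the
minimum level on $X_j$, and suppose $a_j$ does not decrease as $j$ moves away from
$0$. For $j\neq0$ let $e_j$ be the level at which $X_j$ is first joined to its
neighbor nearer to $0$. When two components merge, the younger one ends. So $d=a_0$,
and
\begin{equation}\label{line}
\red\text{ has, for each $j\neq0$, one bar with bottom $a_j$ and length }(e_j-a_j)/2 .
\end{equation}

\section{Biological Motivation and Model}

A topoisomerase binds two segments of DNA at a crossing. We model the bound segments
by the tangle $(\pm1)$ before the passage, and by $(\mp1)$ after it. All other DNA
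lies in $O$, which may be rational, prime or locally knotted. This gives the equations
of Theorem~\ref{main}.

The cover of a rational tangle is a solid torus. So if $K$ is untied by one passage,
the cover of $O$ has $S^3$ as a Dehn filling, and is the exterior of a knot $\kappa$.
The tangles $(+1)$ and $(-1)$ give slopes at distance two. Hence
\begin{equation}\label{trick}
\dbc(K)=\pm S^3_{n/2}(\kappa),\qquad n=\det K,
\end{equation}
as Montesinos observed~\cite{Mon}.

\subsection{Two Systems: Definite and Indefinite}

Earlier work leaves the following cases.

\begin{thm}[\cite{Kob}, \cite{ST}, \cite{BGS}]\label{known}
Let $K$ be a three-strand pretzel knot, with all $|p_i|\geq2$, that has unknotting
number one. Then up to reflection $K=P(p_1,p_2,2m)$ with $m>0$, and either
$K=P(3,-3,2)$ or $p_1+p_2\in\{2,4\}$.
\end{thm}

So from now on
\[
K=P(k+c,-k,2m),\qquad k\geq3\text{ odd},\quad m\geq1,\quad c\in\{2,4\}.
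\]
We write $Y=\dbc(K)$, $\delta=2mc-k(k+c)$ and $n=|\delta|$. The Goeritz form of $K$ is
\[
G=\begin{pmatrix}c&-k\\-k&2m-k\end{pmatrix},\qquad \det G=\delta .
\]
By the Gordon--Litherland formula~\cite{GL}, $K$ has signature $\pm({\rm sign}\,G-c)$.
If $c=4$ and $\delta<0$ this is $\pm4$, so one passage cannot untie $K$. Two systems
remain:
\begin{tabbing}
Indefinite:\ \ \= \kill
Definite: \>$\delta>0$, with $c=2$ and $n\equiv1\bmod4$, or $c=4$ and $n\equiv3\bmod8$.\\
Indefinite: \>$\delta<0$, with $c=2$ and $n\equiv3\bmod4$.
\end{tabbing}

\subsection{Strategy}

Throughout Sections~4 and~5 we suppose that $Z=S^3_{n/2}(\kappa)$ is $Y$ or $-Y$, and
look for a contradiction. Both systems are governed by one function. For odd $J>0$ let
\[
E(J)=\min\big\{\max\big(q^2,(k-q)^2-J\big):\ q\in\Z,\ \ 2kq\equiv k^2-J \bmod 2c\big\},
\]
and write $E(J)=2cF(J)+\rho(J)$ with $0\leq\rho(J)<2c$. The condition on $q$ selects
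one residue modulo $c$. Then $\rho(J)\in\{0,1,4\}$ is the least square of an integer
with that residue.

We show that the bars of $Y$ have lengths $F(J)$. Usually they cannot be paired as
Corollary~\ref{pairs} demands. When they can, they tell us enough about $\kappa$ to
exclude it geometrically. In the indefinite system there may be no bars at all, so we
begin there with the correction terms.

\section{The definite system}

\subsection{The bars of $Y$ have lengths $F(J)$}

\begin{thm}\label{defbars}
Suppose $\delta>0$. Then $HF^+(Y)$ is even, and the classes are labelled affinely by
$y\in\Z/n$, with conjugation $y\mapsto-y$. For $|y|<n/2$,
\[
d(Y,y)=\frac{y^2}{cn}-\frac12+\frac1c\min\{p^2:\ kp\equiv y-c/2\bmod c\}.
\]
For each odd $J>0$, $\red(Y)$ has two bars of length $F(J)$, in the classes
$\pm(J+n)/2$, with bottom $(J+n)^2/4cn+\rho(J)/c-1/2$. It has no others.
\end{thm}

\nibf{Proof:} The manifold $-Y$ bounds the negative definite plumbing with central
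weight $-1$ and legs $(-k-c)$, $(-2m)$ and $(-2,\dots,-2)$, the last with $k-1$
vertices. Its lattice is $G\oplus\Z^k$. Indeed, let $g_1,g_2$ be the basis of $G$ and
let $e_1,\dots,e_k$ be orthonormal. The center is $e_k$, the long leg consists of the
$e_j-e_{j+1}$, and the short legs are $v_1=g_1-\sum e_j$ and $v_2=g_2-\sum e_j$.

For a characteristic covector $\xi$, put $p=\xi(g_1)/2$ and $y=(c/2)\xi(g_2)+kp$. The
pairs that occur are those with $kp\equiv y-c/2\bmod c$. The level of $\xi$ is
\[
\frac{p^2}{c}+\frac{y^2}{cn}-\frac12+\sum_j\frac{\xi(e_j)^2-1}{4}.
\]
Adding $2v_1$ sends $(p,y)$ to $(p+c,y)$, and adding $2v_2$ sends it to $(p-k,y+n)$.
The other vertices fix $(p,y)$. So $y\bmod n$ labels the class, and $y$ labels the
slices for the linear graph obtained by deleting $v_2$.

Consider the slices $y$ and $y+n$, where $J=2y+n>0$. Their minimum levels differ by an
even integer which is at least $(J-4)/c>-2$. So minimum levels do not decrease away
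from the slice with $|y|<n/2$, and \eqref{line} applies.

An edge between these slices runs from $(k-q,y)$ to $(-q,y+n)$. Since
$n\equiv c-k^2\bmod 2c$, the condition on $q$ is $2kq\equiv k^2-J\bmod2c$. If all
$\xi(e_j)=1$ at the first end, then all $\xi(e_j)=-1$ at the second, so the last term
of the level vanishes at both. Since $(y+n)^2-y^2=nJ$, the slices are first joined at
level $(y+n)^2/cn-1/2+E(J)/c$. The minimum on slice $y+n$ is the same expression with
$\rho(J)$ in place of $E(J)$. This gives one bar, and conjugation gives the other.
\done

\begin{cor}\label{vzero}
In the definite system $\V=0$.
\end{cor}

\nibf{Proof:} If $Z=-Y$ then $\red(Z)$ is odd, while $\V$ is even. Suppose $Z=Y$. If
$c=2$ then $d(Y,y)=b((n+1)/2-|y|)$. Summing over all classes and using
Theorem~\ref{cone}($i$) gives $V_0=0$. If $c=4$, then $d(Y,y)\equiv y^2/4n$ and
$d(Z,(n-1)/2)\equiv1/2n$ modulo $\frac14\Z$. So $2$ is a square modulo $n$, which is
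false for $n\equiv3\bmod8$. \done

Hence Corollary~\ref{pairs} applies. We measure the bottom of the bars belonging to
$J$ by
\[
\beta(J)=\frac{J^2-1}{2c}+\frac{n\,(J-1+2\rho(J))}{c},
\]
which is $2n$ times that bottom, plus a constant. For either orientation,
\begin{equation}\label{index}
\text{a pair of index $s$, with bars belonging to $J$ and $J'$, has }
|\beta(J)-\beta(J')|=4|s| .
\end{equation}

\subsection{The longest bars cannot be paired when $k$ is large}

Call $k$ \emph{large} if $c=2$ and $k\geq7$, or $c=4$ and $k\geq11$. Put
$a=(k+c-1)/2$ and $\ell=\lfloor a^2/2c\rfloor$.

\begin{lem}\label{top}
Let $k$ be large. Then $F(J)\leq\ell-2$ except as follows:
\begin{enumerate}
\item[($i$)] If $J\equiv k+c\bmod2c$, then $F(J)=\ell$ for $J\leq k+c$, and
$F(k+3c)=\ell-1$.
\item[($ii$)] If $J\equiv-k-c\bmod2c$ and $\lfloor(a^2-J)/2c\rfloor\geq\ell-1$, then
$F(J)=\lfloor(a^2-J)/2c\rfloor$. This gives $\ell$ at most once, and gives $\ell-1$
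for exactly one value $J_1$. Moreover $J_1<3c$.
\end{enumerate}
\end{lem}

\nibf{Proof:} For large $k$ we have $\lfloor(a-1)^2/2c\rfloor\leq\ell-2$. This is
clear if $2a-1\geq4c$, and the remaining values $(c,a)=(2,4),(4,7),(4,8)$ are checked
directly.

In ($i$) the residue of $q$ is that of $a$, and the minimum is attained at $q=a$ or
$q=a-c$. These give $a^2$ and $\max((a-c)^2,(a+1)^2-J)$, and $(a+1)^2-a^2=k+c$. In
($ii$) the minimum is attained at $q=k-a\leq a-1$, so $E(J)=\max((k-a)^2,a^2-J)$. The
bound on $J_1$ holds because $a^2\bmod 2c$ is at most $c$, and $J_1$ is odd. If $c=4$
there are two further residues. For these, $q=(k\pm1)/2$ gives $E(J)\leq(a-1)^2$.
\done

\begin{thm}\label{deflarge}
The definite system has no solution with $k$ large.
\end{thm}

\nibf{Proof:} By Lemma~\ref{top} there are exactly two pairs of length $\ell-1$. The
number of pairs of length $\ell$ is some $L\leq(k+c-1)/2c+2$. Let $s\geq0$ be the
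largest index of a pair of length $\ell$. By Corollary~\ref{pairs}, the two pairs of
length $\ell-1$ have indices $\pm(s+1)$.

Now apply Corollary~\ref{pairs}($iii$) repeatedly, moving down from $s$. Every index
from $-s$ to $s$ must carry a pair of length $\ell$, so $2s+1\leq L$. The pair of
index $s+1$ has distinct bottoms, so its bars belong to $J_1$ and $k+3c$. By
\eqref{index},
\[
|\beta(k+3c)-\beta(J_1)|=4(s+1)\leq2L+2\leq\frac{k+c-1}{c}+6 .
\]
But $k+3c-J_1\geq k+1\geq8\geq2\rho(J_1)$. Therefore
\[
\beta(k+3c)-\beta(J_1)\geq\frac{(k+1)(k+3c)}{2c}\geq\frac{4k}{c}+12,
\]
a contradiction. \done

\subsection{Two kinds of knot that $\kappa$ cannot be}

The next two lemmas hold in both systems. The first rests on a detection theorem of
Baldwin and Sivek.

\begin{thm}[\cite{BS}, Theorem 1.2 and Table 1]\label{nearly}
A genus one knot with $\dim\hfk(\kappa,1;\mathbb{Q})=2$ is, up to reflection, $5_2$,
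$15n43522$, one of two twisted Whitehead doubles of the trefoil, or
$P(-3,3,2j+1)$ for some $j$. In each case this group lies in a single Maslov degree.
Only $5_2$ and its mirror image have $\tau\neq0$.
\end{thm}

\begin{lem}\label{genusone}
Suppose $\kappa$ has genus one and $\hfk(\kappa,1)$ is two-dimensional, in degrees of
the same parity. Then the two degrees are equal, and $V_0=0$.
\end{lem}

\nibf{Proof:} By universal coefficients, the rational group has the same graded
dimension. So Theorem~\ref{nearly} gives the first claim. Sato~\cite{Sa} showed that a
genus one knot with $V_0>0$ has $\tau=1$. So if $V_0>0$ then $\kappa$ is $5_2$ up to
reflection. But non-integral surgeries on $5_2$ are hyperbolic~\cite{BW}, and $Z$ is
not. \done

The second lemma uses the relation between Floer homology and fixed points in the way
that Baldwin, Hu and Sivek do~\cite{BHS}. Its last step follows the use of degeneracy
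slopes in~\cite{Ni2}.

\begin{lem}\label{gap}
Suppose $2m>k+1$. There is no $s\geq2$ such that $\dim A_s=1$, $V_{s-1}=0$, and
$A_t=0$ for $t=s-1$ and for all $t>s$.
\end{lem}

\nibf{Proof:} We first show that $\kappa$ is hyperbolic. A satellite knot with a
non-integral small Seifert surgery is a cable of a torus knot, and the resulting
manifold is also a surgery on that torus knot~\cite{BZ,MM}. So if $\kappa$ were not
hyperbolic, $Z$ would be a surgery on a torus knot. By~\cite{Mos}, two Seifert
invariants of $Y$, with denominators $\alpha_1$ and $\alpha_2$, would then add up to
$\pm1/\alpha_1\alpha_2$ modulo $1$. But the numerators of the three sums are $c$,
$k+c+2m$ and $2m-k$ up to sign, and each lies strictly between $1$ and
$\alpha_1\alpha_2-1$.

Now suppose that $s$ exists. Then $\kappa$ has genus $g=s+1\geq3$ and
$\dim\hfk(\kappa,g)=1$. So $\kappa$ is fibered~\cite{Ni}, with pseudo-Anosov
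monodromy. By \eqref{zero}, $HF^+(S^3_0(\kappa),g-2)=0$.

Suppose the stable foliation has at least two prongs at the boundary. Capping off gives
a pseudo-Anosov map of a closed surface, which has a fixed point and has mapping torus
$S^3_0(\kappa)$. The symplectic Floer homology of such a map is non-zero~\cite{CC}.
For $g\geq3$ it is isomorphic to $HF^+(S^3_0(\kappa),g-2)$, by~\cite{LT,KLT}; see
\cite[Section 3]{BHS}. This is a contradiction.

So there is one prong, and the fractional Dehn twist coefficient is an integer. For a
hyperbolic fibered knot in $S^3$ its absolute value is at most $1/2$~\cite{Gab}. Hence
it is zero, and the degeneracy locus is a single meridian. The slope $n/2$ meets this
twice, so the suspension flow extends to a pseudo-Anosov flow on $Z$~\cite{Fr}. By the
Euler--Poincar\'e formula the monodromy has an interior singularity, so this flow has
a singular orbit. But a pseudo-Anosov flow on a Seifert fiber space is, up to finite
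covers, equivalent to a geodesic flow~\cite{BF}, and has none. \done

\subsection{The remaining values of $k$}

Table~\ref{small} is obtained by evaluating $E(J)$. It lists every bar for $k=3$ and
$k=5$, and the bars of the two greatest lengths for $k=7$ and $k=9$.

\begin{table}[ht]
\begin{tabular}{ccl}
$(c,k)$ & $F(J)$ & $J:\beta(J)$\\ \hline
$(2,3)$ & 1 & $1:0$,\quad $5:6+2n$\\ \hline
$(4,3)$ & 1 & $1:0$,\quad $7:6+2n$\\ \hline
$(2,5)$ & 2 & $1:0$,\quad $3:2+2n$,\quad $7:12+4n$\\
 & 1 & $5:6+2n$,\quad $9:20+4n$,\quad $11:30+6n$,\\
 & & $13:42+6n$,\quad $17:72+8n$,\quad $21:110+10n$\\ \hline
$(4,5)$ & 2 & $1:0$,\quad $9:10+2n$\\
 & 1 & $3:1+n$,\quad $7:6+2n$,\quad $11:15+3n$,\\
 & & $17:36+4n$,\quad $19:45+5n$,\quad $27:91+7n$\\ \hline
$(4,7)$ & 3 & $3:1+n$,\quad $11:15+3n$\\
 & 2 & $1:0$,\quad $5:3+3n$,\quad $9:10+2n$,\quad $17:36+4n$,\\
 & & $19:45+5n$,\quad $25:78+6n$,\quad $33:136+8n$\\ \hline
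$(4,9)$ & 4 & $3:1+n$,\quad $5:3+3n$,\quad $13:21+5n$\\
 & 3 & $1:0$,\quad $7:6+2n$,\quad $11:15+3n$,\quad $15:28+4n$,\\
 & & $21:55+7n$,\quad $23:66+6n$,\quad $31:120+8n$,\quad $39:190+10n$
\end{tabular}
\smallskip
\caption{Each entry stands for two conjugate bars.}\label{small}
\end{table}

\begin{thm}\label{defsmall}
The definite system has no solution with $k$ not large.
\end{thm}

\nibf{Proof:} Note that $\delta>0$ implies $2m>k+1$. Also $\V=0$ gives $V_t=0$ for
$t\geq\lfloor(n+1)/4\rfloor$. We use two consequences of Corollary~\ref{pairs}.

(a) If the number of pairs of some length is odd, then one of them has index $0$.

(b) Suppose the four bars belonging to $J$ and $J'$ make up two pairs with opposite
indices, and $\beta(J)\neq\beta(J')$. Then the indices are
$\pm|\beta(J)-\beta(J')|/4$, or both are $0$. In the second case both pairs lie in the
classes $0$ and $1$ of $Z$, so $J\equiv\pm J'\bmod n$.

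\smallskip
\nibf{Case 1: $k=3$.} By (b) the indices are $\pm(n+3)/2$ or $0$. Lemma~\ref{gap}
excludes the first. The second forces $n=1$ if $c=2$, and $n=3$ if $c=4$. If $n=1$
then $d(Z)=0$. If $n=3$ then $Z=-Y$, whose correction terms are
$\frac16,\frac16,-\frac12$. Either way $V_0=0$. So $\kappa$ has genus one, and
$\hfk(\kappa,1)\cong A_0$ lies in two degrees differing by $4$ or $2$. This
contradicts Lemma~\ref{genusone}.

\smallskip
\nibf{Case 2: $(c,k)=(2,5)$.} By (a), a pair of length $2$ has index $0$. So some pair
has index $1$, and its values of $\beta$ differ by $4$. Distinct values for length $1$
differ by at least $12$. Hence $n=1$, and this pair has length $2$. So some pair has
index $2$ and difference $8$. But the differences for length $2$ are $4$, $12$ and
$16$.

\smallskip
\nibf{Case 3: $(c,k)=(4,9)$.} By (a), a pair of length $4$ has index $0$. So a pair of
length $3$ or $4$ has difference $4$. Every non-zero difference in the table is at
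least $8$, except possibly $|n-11|$. And $|n-11|\neq4$, since $n\equiv3\bmod8$.

\smallskip
\nibf{Case 4: $(c,k)=(4,7)$.} By (b), the pairs of length $3$ have indices $\pm s$
with $4s=14+2n$. So a pair of length $2$ has difference $18+2n$. In the table this
occurs only for $n=15$, and $15\not\equiv3\bmod8$.

\smallskip
\nibf{Case 5: $(c,k)=(4,5)$.} By (b), the pairs of length $2$ have indices $\pm s$
with $4s=10+2n$. So a pair of length $1$ has difference $6+2n$. This occurs only for
$n=3$ and $n=15$, so $n=3$ and $s=4$. The values of $\beta$ for length $1$ are now
$4,12,24,48,60,112$. The indices $\pm5$ must use $4$ and $24$. The indices $\pm3$ must
then use $48$ and $60$. This leaves $J=7$ and $J=27$, and by (b) their indices are
$\pm25$. This contradicts Lemma~\ref{gap}. \done

\section{The indefinite system}

Here $c=2$ and $n\equiv3\bmod4$. Put $r=k+2$ and $h=r+2m$, so that $n=r^2-2h$ and
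$h\geq r+2$. For $y\in\Z$ let
\[
\Phi(y)=\min\Big\{\max(0,\,rq-y-h)-\frac{q^2}{2}:\ 0\leq q\leq r,\ \ q\equiv y+1\bmod2\Big\}.
\]

\subsection{The correction terms of $-Y$ are given by $\Phi$}

\begin{thm}\label{indbars}
$HF^+(-Y)$ is even. The classes are labelled affinely by $y\in\Z/n$, with conjugation
$y\mapsto-y$, and:
\begin{enumerate}
\item[($i$)] $d(-Y,y)=y^2/2n+\Phi(y)$ for $0\leq y\leq n$.
\item[($ii$)] If $J$ is odd and $0<J\leq n$, then
$d(-Y,(n-J)/2)=b((J+1)/2)-2F(J)$.
\item[($iii$)] If $n=3$, then $\red(-Y)$ has one bar for $J=3$ and two conjugate bars
for each odd $J\geq5$. They have length $F(J)$ and bottom $b((J+1)/2)-2F(J)$. They lie
in the self-conjugate class exactly when $3$ divides $J$.
\end{enumerate}
\end{thm}

\nibf{Proof:} The manifold $Y$ bounds the negative definite plumbing formed from a
chain of $h-1$ vertices of weight $-2$, by attaching a vertex of weight $-k$ to the
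$r$th. Embed its lattice in $\Z^h\oplus\Z\gamma$, where $\gamma^2=-2$. The chain is
$e_j-e_{j+1}$, and the last vertex is $v=\gamma-(e_1+\dots+e_r)$. These are all
orthogonal to $\sigma=2\sum e_j-r\gamma$, and $\sigma^2=-2n$.

Extend a characteristic covector $\xi$ so that every $\xi_j=\xi(e_j)$ is odd. Then
$\xi(\gamma)=2p$ is even. Put $y=\sum\xi_j-rp$, so that $\xi(\sigma)=2y$. The level is
\[
\sum_j\frac{\xi_j^2-1}{4}-\frac{p^2}{2}+\frac{y^2}{2n}.
\]
The extension is unique up to adding multiples of $\sigma$, and adding $\sigma$ sends
$(p,y)$ to $(p+r,y-n)$. Moves along the chain fix $(p,y)$, and adding $2v$ sends it to
$(p-2,y)$. So $y\bmod n$ labels the class. For fixed $y$, the slices of the chain are
labelled by the integers $p\equiv y+1\bmod2$. Their minimum levels are
\[
W_y(p)=\frac{y^2}{2n}+\varphi(y+rp)-\frac{p^2}{2},
\]
where $\varphi(u)$ is the minimum of $\sum(\xi_j^2-1)/4$ subject to $\sum\xi_j=u$. The
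function $\varphi$ is even and convex. It vanishes on $[-h,h]$ and has slope $1$ on
$[h,3h]$.

The minimizers in a slice are the vectors whose entries take at most two consecutive
odd values. If the larger entries come first, adding $2v$ gives another minimizer. So
consecutive slices are joined as soon as both are present.

Since $W_y(p)=W_{y+n}(p-r)$, each class is the union of the sets $X_y$, where $y$ runs
over its labels and $X_y$ consists of the slices $p=-q$ with $0\leq q\leq r$. Let
$\mu(y)$ be the minimum level on $X_y$. Conjugation gives $\mu(y)=\mu(n-y)$. For
$y\leq0$ we have $W_y(-q)\geq W_y(q)=W_{y+n}(q-r)$, so $\mu(y)\geq\mu(y+n)$. Therefore
$d(-Y,y)=\mu(y)$ for $0\leq y\leq n$.

Let $-h\leq y\leq n$. We have $\varphi(y-rq)\geq\max(0,rq-y-h)$, with equality if
$|rq-y-h|\leq2h$. The expression defining $\Phi(y)$ decreases in $q$ up to $(y+h)/r$,
and increases from there to $r$. So its minimum is attained where
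$|rq-y-h|\leq2r$. Hence $\mu(y)=y^2/2n+\Phi(y)$, which proves ($i$).

Now put $J=n-2y>0$ and $\rho=\rho(J)$. The admissible $q$ are those congruent to
$\rho$ modulo $2$. Write $x_q=(r-q)^2-J$. Then
\[
-2\Phi(y)=\max_q\min(q^2,x_q),\qquad E(J)=\min_q\max(q^2,x_{q+2}).
\]
Suppose $y\geq r\rho-h$, that is, $\rho^2\leq x_\rho$. Let $q$ be the last admissible
value with $q^2\leq x_q$. Then both expressions equal $\max(q^2,x_{q+2})$. Since
$b((J+1)/2)=y^2/2n-\rho/2$, we obtain $\mu(y)=b((J+1)/2)-2F(J)$. This proves ($ii$).

Finally let $n=3$ and $y\leq3$. With $u=rq-y$,
\[
W_y(-q-2)-W_y(-q)=\varphi(u+2r)-\varphi(u)-2q-2 .
\]
This is negative if $u+2r\leq h$, and non-negative if $u\geq h$. So $X_y$ meets each
$S_t$ in a connected or empty set. By conjugation the same holds for all $y$, and
\eqref{line} applies. For $y\leq0$, the set $X_y$ is first joined to $X_{y+3}$ at
level $W_y(-\rho)$. If $y\geq r\rho-h$, this level is $b((J+1)/2)$, and the bar has
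length $F(J)$. Otherwise it is the minimum on $X_y$, so there is no bar; and then
$F(J)=0$. In the class $y\equiv0$, one of $X_0$ and $X_3$ carries the tower. This
proves ($iii$). \done

We record two properties of $\Phi$. Each term in its definition changes by $0$ or $-2$
when $y$ increases by $2$, and the terms differ by even integers. So
\begin{equation}\label{steps}
\Phi(y+2)-\Phi(y)\in\{0,-2\}.
\end{equation}
Next let $y_0=(n-r)/2$. Comparing $q=(r\mp1)/2$ with the neighboring values $q\pm2$
shows that
\begin{equation}\label{runs}
\Phi(y_0+2j)=\Phi(y_0),\quad \Phi(y_0+1+2j)=\Phi(y_0+1)-2j,\qquad 0\leq 2j\leq r-1 .
\end{equation}

\subsection{The two labellings of the classes agree}

Modulo $\frac12\Z$ we have $d(-Y,y)\equiv y^2/2n$ and $d(Z,(n-1)/2)\equiv1/2n$. Since
$-1$ is not a square modulo $n$, we must have $Z=-Y$. The class $i=(n-1)/2$ is then
$y=\pm\nu$, where
\[
0<\nu<n/2,\qquad \nu^2\equiv1\bmod n .
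\]
The self-conjugate class is $i=(n+1)/2$ in one labelling and $y=0$ in the other. So
the step $i\mapsto i+1$ is $y\mapsto y\mp\nu$. Write $d(y)=d(-Y,y)$ and
$f(y)=d(y+\nu)-d(y)$. For $0\leq i\leq(n-1)/2$, Theorem~\ref{cone}($i$) shows that
$d(Z,i+1)-d(Z,i)$ is $i/n$ or $i/n\pm1$. The other steps are conjugate to these. Hence
\begin{equation}\label{bound}
|f(y)|<3/2\quad\text{for all }y .
\end{equation}

\begin{thm}\label{nu}
$\nu=1$.
\end{thm}

\nibf{Proof:} Suppose $\nu>1$. Then $n$ is composite, so $n\geq15$ and $\nu\geq4$.
Write $\nu^2-1=wn$. If $\nu$ is odd then $8$ divides $w$. If $\nu$ is even then
$w\equiv1\bmod4$.

Let $z$ be the number of integers $q$ with $2\leq rq-h\leq n-2$. The symmetry
$q\mapsto r-q$ shows that $z$ is even. Since $h>r$, it also shows that $z\leq r-3$.
Moreover $(z-1)r\leq n-4$. Together these give $z+1\leq\sqrt n$.

\smallskip
\nibf{Claim.} We have $\nu\leq4z+4$. If $\nu\leq n/4$, then $\nu\leq2z+2$.

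\smallskip
\noindent\textit{Proof of Claim.} Write $d(y+2)-2d(y)+d(y-2)=4/n+2t(y)$. By
\eqref{steps} and the symmetry $d(-y)=d(y)$, the number $t(y)$ is an integer. It is at
most $1$, and it is at most $0$ for $y=0,\pm1$.

Suppose $t(y)=1$ with $2\leq y\leq n-2$. Then $\Phi(y-2)>\Phi(y)=\Phi(y+2)$. If $q$
attains $\Phi(y)$, the inequality forces $rq-y-h\geq0$ and the equality forces
$rq-y-h\leq0$. So $y=rq-h$. Hence the positive values of $t$ add up to at most $z$.
The sum of $t$ over $\Z/n$ is $-2$, so the negative values add up to at least $-z-2$.

Put $\theta=2\nu/n<1$ and write $f(y+2)-f(y)=\theta-2\omega(y)$. Then $\omega(y)$ is an
integer, its sum over $\Z/n$ is $\nu$, and $\omega\leq1$ by \eqref{bound}. Go round
$\Z/n$ in steps of $2$. Since $\omega(y)-\omega(y-2)=t(y)-t(y+\nu)$, the increases of
$\omega$ total at most $2z+2$. So there are at most $2z+2$ maximal runs on which
$\omega=1$. By \eqref{bound}, each run has at most two terms, and only one if
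$\theta\leq1/2$. The Claim follows.

\smallskip
\nibf{Case 1: $w=1$.} Here $\nu$ is even, and $\nu^2=n+1<(r-1)^2$, so $\nu\leq r-3$.
Let $y$ be whichever of $(n-\nu\pm1)/2$ has the parity of $y_0$. Then $y$ and $y+\nu$
lie in $[0,n]$ and in $[y_0,y_0+r-1]$. By \eqref{runs},
\[
f(y)=\frac{\nu(2y+\nu)}{2n}\geq\frac{\nu(n-1)}{2n}>\frac32,
\]
contradicting \eqref{bound}.

\smallskip
\nibf{Case 2: $w\geq5$.} Now $\nu>2\sqrt n$, so the Claim gives
$n/4<\nu\leq4\sqrt n$. Hence $w\in\{5,8,9,13\}$ and $2w<\nu\leq4w$. Since
$n\equiv3\bmod4$, this leaves eight pairs $(n,\nu)$. For each, we find the possible $r$
from $r(r-2)\geq n+4$ and $(z-1)r\leq n-4$, where $z$ is even and at least $\nu/4-1$:
\[
\begin{array}{c|cccccccc}
n&39&51&55&75&87&91&111&123\\
\nu&14&16&21&26&28&27&38&40\\
r&9,11&9\text{--}15&9&11,13&11\text{--}15&11\text{--}17&\text{none}&13
\end{array}
\]
In every case $r\leq n-2\nu$, so $y_0+r+\nu\leq n$. By \eqref{steps} and \eqref{runs},
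\[
f(y_0+r)-f(y_0+1)\geq\nu(r-1)/n .
\]
So $\nu(r-1)<3n$ by \eqref{bound}. This leaves $(n,\nu,r)=(39,14,9)$, $(51,16,9)$ and
$(91,27,11)$. For these, Theorem~\ref{indbars}($i$) gives respectively
\[
f(1)=\tfrac{224}{78}-6,\qquad f(5)=\tfrac{416}{102}-6,\qquad
f(13)=\tfrac{1431}{182}-\tfrac{21}{2}.
\]
All three are less than $-3/2$, contradicting \eqref{bound}. \done

\subsection{The final case has determinant three}

\begin{thm}\label{indef}
The indefinite system has no solution.
\end{thm}

\nibf{Proof:} By Theorem~\ref{nu}, we may compare Theorem~\ref{cone}($i$) with
Theorem~\ref{indbars}($ii$). This gives
\[
V_{\lfloor(J+1)/4\rfloor}=F(J)\quad\text{for odd $J$ with }0<J\leq n .
\]
If $n\geq7$, then $F(3)=V_1=F(5)$. But by Table~\ref{small} and Lemma~\ref{top}, these
two values of $F$ always differ by $1$. So $n=3$, $V_0=F(1)$ and $V_1=F(3)$.

Replace each degree $x$ by $3x-1/2$. Then $U$ lowers degrees by $6$, and the bottoms in
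a pair of index $s$ differ by $2|s|$. The degree $b((J+1)/2)$ becomes $T(J)$, where
\[
\begin{array}{c|cccccccccc}
J&1&3&5&7&9&11&13&15&17&21\\ \hline
T(J)&0&-2&0&0&4&6&12&16&24&40
\end{array}
\]
and $T$ increases from $J=7$ on. By Theorem~\ref{indbars}, the summands of $HF^+(Z)$,
including the towers, have bottoms $T(J)-6F(J)$. For each odd $J\geq3$, $\V$ has a bar
of length $V_{\lfloor(J+1)/4\rfloor}$ and bottom $T(J)-6V_{\lfloor(J+1)/4\rfloor}$. It
lies in the self-conjugate class exactly when $3$ divides $J$. If this bar is non-zero,
its lowest element lifts to the kernel of $U$ in $HF^+(Z)$. So its bottom is the bottom
of a summand of $HF^+(Z)$ in the same class.

\smallskip
\nibf{Case 1: $k\geq7$ and $k\equiv3\bmod4$.} By Lemma~\ref{top}, $F(1)=F(5)=\ell$ and
$F(3)=\ell-1$, while $F(7)$ and $F(11)$ are at most $\ell-2$. So $V_1=\ell-1$, and the
bar of $\V$ with $J=5$ has bottom $6-6\ell$. But outside the self-conjugate class, each
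summand has bottom $-6\ell$ or at least $12-6\ell$.

\smallskip
\nibf{Case 2: $k\geq9$ and $k\equiv1\bmod4$.} Now $F(3)=\ell$ and $F(9)\leq\ell-2$. So
$V_2$ is $\ell$ or $\ell-1$, and the bar of $\V$ with $J=9$ has bottom $4-6\ell$ or
$10-6\ell$. But in the self-conjugate class, each summand has bottom $-2-6\ell$ or at
least $16-6\ell$.

\smallskip
\nibf{Case 3: $k=5$.} Here $m=8$ and $V_0=V_1=2$, so $V_2\geq1$. By Table~\ref{small},
$\red(Z)$ has a basis in degrees $-14$ and $-8$, together with two copies of
\[
-12,\ -6,\ -6,\ -2,\ 0,\ 6,\ 18,\ 34 .
\]
The bars of $\V$ with $J=3,5,7,9$ account for all the negative degrees, and force
$V_2=1$. The degree $T(15)-6=10$ does not occur, so $V_4=0$. Hence $\red(Z)/\V$ has a
basis with two elements in each of the degrees $34$ and $18$. If $V_3=0$, it also has
two in each of the degrees $6$ and $0$.

Both elements of degree $34$ lie in the self-conjugate class, so they are not paired
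with each other. They are therefore paired with those of degree $18$, $6$ or $0$, and
have indices $\pm8$, $\pm14$ or $\pm17$. All other indices then have absolute value at
most $3$, $9$ or $6$ respectively. This contradicts Lemma~\ref{gap}.

\smallskip
\nibf{Case 4: $k=3$.} Here $V_0=1$ and $V_1=0$, so $\V=0$. The module $\red(Z)$ is a
single even pair of length $1$, which must have index $0$. So $\kappa$ has genus one,
and $\hfk(\kappa,1)$ is two-dimensional in degrees of the same parity. Since $V_0=1$,
this contradicts Lemma~\ref{genusone}. \done

\section{Solutions}\label{solns}

Theorems~\ref{deflarge}, \ref{defsmall} and~\ref{indef} cover both systems. The order
of $H_1(Y)$ fixes the numerator of any surgery slope, so this proves
Theorem~\ref{surgery}.

\smallskip
\nibf{Proof of Theorem~\ref{main}:} Suppose $K$ has unknotting number one and is not
$P(3,-3,2)$ or its mirror image. By Theorem~\ref{known} and the signature, $K$ belongs,
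up to reflection, to the definite or the indefinite system. Then \eqref{trick}
contradicts Theorem~\ref{surgery}.

Conversely, let $M=(1/3)+(1/2)$. Then
\begin{tabbing}
Before:\ \= \kill
Before: \>$N(M+(-1/3))=P(3,-3,2)$\\
After:  \>$N(M+(-1))=P(3,-1,2)=$ unknot,
\end{tabbing}
and $(-1)$ is obtained from $(-1/3)$ by changing one crossing. \done

The cover of $M$ is a trefoil exterior. Up to reflection and horizontal twisting, $M$
is the prime tangle $(\frac12,-\frac13)$ of the fourth solution in~\cite{BV}.

\begin{cor}
Among the pretzel knots $P(p_1,\dots,p_j)$ with $j\geq3$ and all $|p_i|\geq2$, only
$P(3,-3,2)$ and its mirror image have unknotting number one.
\end{cor}

\nibf{Proof:} Use Theorem~\ref{main} for $j=3$, and Motegi's theorem~\cite{Mot} for
$j\geq4$. \done

\section{Conclusion}

Up to reflection, exactly one three-strand pretzel knot that is not a four-plat can be
untied by a single strand passage. Every other needs at least two, however the molecule
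is folded when the enzyme binds. Together with~\cite{KM}, this determines all
three-strand pretzel knots with unknotting number one.

\subsection{Future Directions}

We have not proved Torisu's conjecture for all Montesinos knots.
Corollary~\ref{pairs} and Lemma~\ref{gap} are not special to pretzel knots, but they
are most effective when the cover has long bars. When all bars are short, they can be
placed in $A_0$, and Theorem~\ref{nearly} helps only if there are very few of them.

\smallskip
\nibf{Question 1:} \emph{Can a hyperbolic knot of genus one have a half-integral
Seifert fibered surgery?}
\smallskip

At the other extreme, an L-space has no bars. The proof of Theorem~\ref{nu} used only
the bound \eqref{bound} and the linking form, and both are available for any
half-integral surgery.

\smallskip
\nibf{Question 2:} \emph{Does this argument extend to prove Torisu's conjecture for all
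quasi-alternating Montesinos knots?}

\begin{thebibliography}{99}

\bibitem{BHS} J.~Baldwin, Y.~Hu and S.~Sivek, \emph{Khovanov homology and the
cinquefoil}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{BS} J.~Baldwin and S.~Sivek, \emph{Floer homology and non-fibered knot
detection}, Forum Math. Pi \textbf{13} (2025).

\bibitem{BF} T.~Barbot and S.~Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds},
Geom. Topol. \textbf{17} (2013).

\bibitem{BZ} S.~Boyer and X.~Zhang, \emph{Exceptional surgery on knots}, Bull. Amer.
Math. Soc. \textbf{31} (1994).

\bibitem{BW} M.~Brittenham and Y.-Q.~Wu, \emph{The classification of exceptional Dehn
surgeries on 2-bridge knots}, Comm. Anal. Geom. \textbf{9} (2001).

\bibitem{BGS} D.~Buck, J.~Gibbons and E.~Staron, \emph{Pretzel knots with unknotting
number one}, Comm. Anal. Geom. \textbf{21} (2013).

\bibitem{BV} D.~Buck and C.~Verjovsky Marcotte, \emph{Classification of tangle solutions
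for integrases, a protein family that changes DNA topology}, arXiv:math/0501173.

\bibitem{CC} A.~Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface
diffeomorphisms}, Geom. Topol. \textbf{13} (2009).

\bibitem{DS} I.~Darcy and D.~W.~Sumners, \emph{Rational tangle distances on knots and
links}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000).

\bibitem{ES} C.~Ernst and D.~W.~Sumners, \emph{A calculus for rational tangles:
applications to DNA recombination}, Math. Proc. Cambridge Philos. Soc. \textbf{108}
(1990).

\bibitem{Fr} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology
\textbf{22} (1983).

\bibitem{Gab} D.~Gabai, \emph{Problems in foliations and laminations}, Geometric
Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Gai} F.~Gainullin, \emph{The mapping cone formula in Heegaard Floer homology
and Dehn surgery on knots in $S^3$}, Algebr. Geom. Topol. \textbf{17} (2017).

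\bibitem{GL} C.~Gordon and R.~Litherland, \emph{On the signature of a link}, Invent.
Math. \textbf{47} (1978).

\bibitem{Gr} J.~Greene, \emph{Donaldson's theorem, Heegaard Floer homology, and knots
with unknotting number one}, Adv. Math. \textbf{255} (2014).

\bibitem{IM} A.~Issa and D.~McCoy, \emph{The realization problem for non-integer Seifert
fibered surgeries}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem{KM} T.~Kanenobu and H.~Murakami, \emph{Two-bridge knots with unknotting number
one}, Proc. Amer. Math. Soc. \textbf{98} (1986).

\bibitem{Kob} T.~Kobayashi, \emph{Minimal genus Seifert surfaces for unknotting number 1
knots}, Kobe J. Math. \textbf{6} (1989).

\bibitem{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, \emph{Monopoles
and lens space surgeries}, Ann. of Math. \textbf{165} (2007).

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J.~Lee and C.~Taubes, \emph{$HF=HM$, I--V}, Geom.
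Topol. \textbf{24} (2020).

\bibitem{LT} Y.-J.~Lee and C.~Taubes, \emph{Periodic Floer homology and
Seiberg--Witten--Floer cohomology}, J. Symplectic Geom. \textbf{10} (2012).

\bibitem{McC} D.~McCoy, \emph{Alternating knots with unknotting number one}, Adv. Math.
\textbf{305} (2017).

\bibitem{MM} K.~Miyazaki and K.~Motegi, \emph{Seifert fibred manifolds and Dehn
surgery}, Topology \textbf{36} (1997).

\bibitem{Mon} J.~Montesinos, \emph{Surgery on links and double branched covers of
$S^3$}, Knots, Groups, and 3-Manifolds, Ann. of Math. Studies \textbf{84} (1975).

\bibitem{Mos} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math.
\textbf{38} (1971).

\bibitem{Mot} K.~Motegi, \emph{A note on unlinking numbers of Montesinos links}, Rev.
Mat. Univ. Complut. Madrid \textbf{9} (1996).

\bibitem{Nem} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative
definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005).

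\bibitem{Ni} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math.
\textbf{170} (2007).

\bibitem{Ni2} Y.~Ni, \emph{Exceptional surgeries on hyperbolic fibered knots}, arXiv
preprint (2020).

\bibitem{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine
Angew. Math. \textbf{706} (2015).

\bibitem{OSp} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed
three-manifolds}, Geom. Topol. \textbf{7} (2003).

\bibitem{OSk} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004).

\bibitem{OSg} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds},
Geom. Topol. \textbf{8} (2004).

\bibitem{OSu} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knots with unknotting number one and
Heegaard Floer homology}, Topology \textbf{44} (2005).

\bibitem{OSr} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational
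surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{Sa} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv
preprint (2019).

\bibitem{ST} M.~Scharlemann and A.~Thompson, \emph{Link genus and the Conway moves},
Comment. Math. Helv. \textbf{64} (1989).

\bibitem{Tor} I.~Torisu, \emph{A note on Montesinos links with unlinking number one
(conjectures and partial solutions)}, Kobe J. Math. \textbf{13} (1996).

\end{thebibliography}

\end{document}
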